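\documentclass{amsart}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vth}{\vartheta}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\tO}{\widetilde O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Chaos in the Perturbed DSII Equation]{Homoclinic Orbits and Chaos in the Singularly Perturbed Davey--Stewartson II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

Perturbed soliton equations are among the few partial differential equations whose chaotic solutions can be constructed analytically. Li's monograph \cite{Li09} sets out a program for doing so, and carries it through for the damped and driven nonlinear Schr\"odinger (NLS) equation on a circle. There, orbits homoclinic to a saddle exist on a codimension 1 surface of parameters \cite{LMSW96} \cite{Zen00} \cite{Li04}, and multi-pulse orbits are also known \cite{Hal99}. Horseshoes follow under generic assumptions \cite{Li99} \cite[\S7.2]{Li09}.

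In two space dimensions the program stopped halfway. For the Davey--Stewartson II (DSII) equation, Li found the figure-eight structures and the Melnikov vectors \cite{Li00}, and justified the Melnikov integrals \cite{Li05}. The existence of homoclinic orbits was left open. The obstacle is a normal form which requires the solution of infinitely many linear systems, with control of their asymptotics \cite[\S\S6.7--6.8]{Li09}. To our knowledge, neither homoclinic orbits nor chaos have since been obtained for this equation, apart from one-dimensional solutions inherited from the NLS.

This paper proves both, for solutions which depend on both space variables.
\begin{enumerate}
\item For each small value of the perturbation parameter $\e$, there are at least $\mathrm{const}\cdot\e^{-1/2}$ families of orbits homoclinic to the saddle, near explicit values of the driving.
\item Symbolic dynamics on four symbols occurs for all small $\e$, on an open set of parameters which does not depend on $\e$.
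\end{enumerate}
The damping must exceed an explicit threshold, and the driving must be large. The other hypotheses are explicit conditions on the periods and the frequency. Nothing is assumed about invariant manifolds or Melnikov integrals. Our symbolic dynamics is a semi-conjugacy which realizes every periodic sequence by a periodic orbit; we do not prove a conjugacy.

The mechanism differs from Silnikov's. The spatial mean of a solution behaves like a weakly damped pendulum. A two-mode breather shifts the phase of the pendulum and gives it a definite amount of energy. Our solutions alternate between one breather and a long swing in which that energy is lost. Two facts control the remaining Fourier modes. A breather only rotates their phases (Lemma \ref{scat}), and during a swing they decay by an estimate which needs only finitely many normal form coefficients (Lemma \ref{rad}).

Several ingredients are borrowed. The slow-fast picture at a resonant circle is due to Kova\v{c}i\v{c} and Wiggins \cite{KW92}, and orbits which alternate between fast and slow pieces appear in finite dimensions in \cite{KK96}. The breather is that of \cite{Li00}, in the form given by Coppini, Grinevich and Santini \cite{CGS24}. Linearized solutions along NLS breathers are studied in \cite{HP22}. Orbits with a controlled jump come from Lin's method \cite{Lin90}. The reduction of averaging to finitely many modes is familiar for Ginzburg--Landau equations \cite{HKM15}.

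Section 1 states the theorems. Sections 2 to 4 prepare the tools, and Sections 5 and 6 contain the proofs.

\section{General Setup and Main Results}

\subsection{The Setup of Equations}

Consider the equation
\begin{equation}\label{PDS}
iq_t=\Upsilon q+[2(|q|^2-\om^2)+u_y]q+i\e[\Delta q-\al q+\be],\qquad \Delta u=-4\partial_y|q|^2,
\end{equation}
where $\Upsilon=\partial_x^2-\partial_y^2$ and $\om,\al,\be,\e>0$. The periods in $x$ and $y$ are $2\pi/\kappa_1$ and $2\pi/\kappa_2$, and $q$ is even in each variable. Wave vectors are denoted by $\xi\in\kappa_1\mathbb Z\times\kappa_2\mathbb Z$. Let $B$ be the Fourier multiplier $(\xi_1^2-\xi_2^2)/|\xi|^2$, with value $1$ at $\xi=0$. Elimination of $u$ gives
\begin{equation}\label{eq}
\begin{gathered}
q_t=F(q)+\e G(q),\\
F(q)=-i\Upsilon q-2i(B|q|^2-\om^2)q,\qquad G(q)=\Delta q-\al q+\be .
\end{gathered}
\end{equation}
The phase space is the algebra $H^2$ of even periodic functions, viewed as a real Hilbert space with norm $\|\cdot\|$. For $\e>0$, (\ref{eq}) is a semilinear parabolic equation \cite{Hen81}. It commutes with the group $\mathcal G$ of the four translations by half periods. We write $\lag\cdot\rag$ for the spatial mean. The field $F$ is Hamiltonian for the symplectic form $[v,v']=\im\lag\bar v v'\rag$.

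We make two assumptions.
\begin{itemize}
\item {\bf Assumption (A1):} $\kappa_l=2\om\cos\phi_l$ with $0<\phi_l<\pi/3$ ($l=1,2$), and
\[
b\cos\frac{\phi_-}2>\sin\frac{\phi_+}2,\qquad\text{where}\quad \phi_\pm=\phi_1\pm\phi_2,\quad b=\frac{\cos\phi_+}{\cos\phi_-}.
\]
\item {\bf Assumption (A2):} For $|\xi|>2\om$, the frequencies
\[
\Omega_\xi=(\xi_1^2-\xi_2^2)\sqrt{1-4\om^2/|\xi|^2}
\]
are nonzero. Moreover $\Omega_\xi\pm\Omega_{\xi'}\pm\Omega_{\xi''}\ne0$ for any three such vectors with sum zero.
\end{itemize}
Assumption (A1) holds whenever $\phi_1+\phi_2<\pi/3$. It implies $0<b<1$ and $\phi_+<\pi/2$. Hence the only nonzero $\xi$ with $|\xi|\le2\om$ are $(\pm\kappa_1,0)$ and $(0,\pm\kappa_2)$. This is the case of two unstable modes considered in \cite{Li09}. Assumption (A2) implies $\kappa_1\neq\kappa_2$.

\begin{lemma}\label{gen}
If $\kappa_1^2/\kappa_2^2$ is irrational, then (A2) holds for all but countably many $\om$.
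\end{lemma}

Proof: Here $\xi_1^2\ne\xi_2^2$ for $\xi\neq0$, and $|\xi|=|\xi'|$ implies $\Omega_\xi=\Omega_{\xi'}$. Square roots with distinct branch points are linearly independent functions of $\om$. Among three vectors some length occurs an odd number of times, and its terms cannot cancel. So each of the countably many expressions in (A2) is a nonzero analytic function of $\om$. Q.E.D.

\subsection{The Spectrum}

Let $\Pi$ be the invariant plane of constants, $X^h$ the complex span of $\cos\kappa_1x$ and $\cos\kappa_2y$, and $X^c$ the closed span of the other modes. Put $X^0=\Pi\oplus X^c$, and let $P$ and $P^c$ be the projections onto $X^h$ and $X^c$. For $\eta$ near $\om$, set
\[
L_\eta v=-i\Upsilon v-2i\eta^2B(v+\bar v),\qquad L=L_\om .
\]
On $\Pi$ this operator is nilpotent. On $X^h$, $L$ has the eigenvalues $\pm\mu_l$, where $\mu_l=2\om^2\sin2\phi_l$. Its unstable and stable planes $X^u$ and $X^s$ are Lagrangian in $X^h$. We write $P=P^u+P^s$ accordingly, and fix $0<\mu<\min\mu_l$.

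For $h=\sum_{\xi_1,\xi_2\geq0} h_\xi\cos\xi_1x\cos\xi_2y\in X^c$, put
\begin{equation}\label{zeta}
\begin{gathered}
\nu_\xi=\sqrt{1-4\eta^2/|\xi|^2},\qquad \zeta_\xi=\nu_\xi^{1/2}\re h_\xi+i\nu_\xi^{-1/2}\im h_\xi,\\
|h|_{s,\eta}^2=\sum|\xi|^{2s}|\zeta_\xi|^2 .
\end{gathered}
\end{equation}
Then $L_\eta$ multiplies $\zeta_\xi$ by $i(\xi_1^2-\xi_2^2)\nu_\xi$. The norm $|h|=|h|_{2,\om}$ is equivalent to $\|h\|$, and $|h|_{2,\eta}=(1+O(\eta-\om))|h|$.

\subsection{The Main Theorems}

Let $\Theta\in(0,2\pi)$ be congruent to $4\phi_-$ modulo $2\pi$. Let $Q$ be the two-mode breather (\ref{Q}) with amplitude $\eta=\om$ and delay $\rho$. Define
\[
\mathcal A=\om^2(\Theta-2\sin2\phi_1+2\sin2\phi_2),\qquad
\mathcal D(\rho)=\int_{-\infty}^\infty\im\lag\nabla\bar Q\cdot\nabla Q_t\rag\,dt .
\]
We have $\mathcal A>0$. For $\phi_1>\phi_2$ this holds because $4\phi-2\sin2\phi$ increases. For $\phi_1<\phi_2$ it holds because $\sin2\phi_2>\sin2\phi_1$. We require
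\begin{equation}\label{c0}
c_0:=2\al\mathcal A+2\mathcal D(0)>0,
\end{equation}
which is a lower bound on $\al$ (see also Remark \ref{allal}). For $\be>\al\om$ and small $\e$, there is a saddle $Q_\e\in\Pi$ near $\om e^{i\theta_*}$, where $\theta_*=\arccos(\al\om/\be)$.

\begin{theorem}[Homoclinic Orbit Theorem]\label{homthm}
Assume (A1), (A2) and (\ref{c0}). For each $\delta_0\in(0,\frac12)$ there is $\be_0$, and for each $\be_1>\be_0$ there is $\e_0>0$, with the following property. Let $0<\e<\e_0$, and let $k$ be any positive integer such that
\[
\be^{(k)}=\frac{c_0^2}{1024\,\al^2\om\,\e k^2}\in[\be_0,\be_1].
\]
Then for some $\be$ with $|\be/\be^{(k)}-1|\le\delta_0$, equation (\ref{PDS}) has four orbits homoclinic to $Q_\e$, related by $\mathcal G$. Each makes $k$ slow oscillations near $\Pi$ and then one excursion along a two-mode breather. In particular, it depends on both $x$ and $y$.
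\end{theorem}

Let $\chi$ be the shift on $\mathcal G^{\mathbb Z}$.

\begin{theorem}[Chaos Theorem]\label{chaosthm}
Assume (A1), (A2) and (\ref{c0}), and let $\be$ be sufficiently large. There are a neighborhood $\mathcal U$ of $(\kappa_1,\kappa_2,\om,\al,\be)$ in $\mathbb R^5$ and $\e_0>0$ such that, for all parameters in $\mathcal U$ and all $0<\e<\e_0$, equation (\ref{PDS}) has a Poincar\'e section $\Sigma$ with a compact subset $\Lambda$ as follows.
\begin{enumerate}
\item The solutions through $\Lambda$ exist for all $t\in\mathbb R$, and every point of $\Lambda$ depends on both $x$ and $y$.
\item The first return map $\mathcal P$ is a homeomorphism of $\Lambda$, with return times of order $1/\e$.
\item There is a continuous surjection $\pi:\Lambda\to\mathcal G^{\mathbb Z}$ with $\pi\circ\mathcal P=\chi\circ\pi$. Each periodic sequence is the image of a periodic point of the same period.
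\end{enumerate}
In particular, the topological entropy of $\mathcal P|_\Lambda$ is at least $\ln4$.
\end{theorem}

Unless we say otherwise, $O$ and $o$ refer to $\e\to0$, locally uniformly in the other parameters. The symbol $\tO$ allows an extra power of $|\ln\e|$. The symbol $o_\be(1)$ denotes a quantity which tends to $0$ as $\be\to\infty$. We always choose $\be$ before $\e$.

\section{Figure-Eight Structures}

In this section $\e=0$, and $\om$ is replaced by a nearby amplitude $\eta$ in $F$, $\phi_l$, $\mu_l$, $b$, $\Theta$, $\Omega_\xi$, $X^u$ and $X^s$. The resulting vector field is called $F_\eta$.

\subsection{Exponential Solutions}

For real $\psi_l$ and complex $\varphi_l,\gamma_l$ ($1\le l\le N$), put
\begin{gather*}
e_l=\gamma_l\exp\{2i\eta\cos\varphi_l\,(x\cos\psi_l+y\sin\psi_l)+2\eta^2t\cos2\psi_l\sin2\varphi_l\},\\
m_l=-e^{-2i\varphi_l},\qquad
K_{ll'}=\frac{\cos(\psi_l-\psi_{l'})-\cos(\varphi_l-\varphi_{l'})}{\cos(\psi_l-\psi_{l'})+\cos(\varphi_l+\varphi_{l'})},\\
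\Phi_n=\sum_{I\subset\{1,\dots,N\}}\ \prod_{l\in I}m_l^ne_l\prod_{l<l'\text{ in }I}K_{ll'} .
\end{gather*}
When the denominators are nonzero, these functions satisfy Hirota's equations
\begin{equation}\label{hir}
\begin{gathered}
(iD_t\mp(D_x^2-D_y^2))\,\Phi_{\pm1}\cdot\Phi_0=0,\\
(D_x^2+D_y^2)\,\Phi_0\cdot\Phi_0=2\eta^2(\Phi_1\Phi_{-1}-\Phi_0^2).
\end{gathered}
\end{equation}
This is the classical $N$-soliton formula; see \cite[\S2]{CGS24}. For complex parameters it is Lemma 1 of \cite{OY12}, followed by Cauchy's determinant expansion. In the notation of that lemma, take $x_{\pm1}=\frac{i\eta}2(x\mp iy)$, $x_{\pm2}=\pm\frac i2\eta^2t$, $p_l=e^{i(\psi_l-\varphi_l)}$ and $q_l=e^{i(\psi_l+\varphi_l)}$, and add the identity to the matrix of exponentials.

If the $e_l$ are periodic and $\ln\Phi_0$ is smooth and periodic, then (\ref{hir}) says that $\eta(\Phi_1,\Phi_{-1})/\Phi_0$ solves $q_t=F_\eta(q)$ and its conjugate, with $q$ and $\bar q$ treated as independent unknowns.

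\subsection{The Two-Mode Breather}

Take $N=4$ and
\begin{gather*}
(\psi_l,\varphi_l)=(0,\phi_1),\ (\pi,\phi_1),\ (\tfrac\pi2,-\phi_2),\ (-\tfrac\pi2,-\phi_2),\\
\gamma_1=\gamma_2=b^{-1}e^\rho\sin\phi_1,\qquad \gamma_3=\gamma_4=b^{-1}\sin\phi_2 .
\end{gather*}
Then $K_{12}=\sin^{-2}\phi_1$, $K_{34}=\sin^{-2}\phi_2$, and the other $K_{ll'}$ equal $-b$. Set
\begin{gather*}
\tau_1=\mu_1t+\rho,\quad\tau_2=\mu_2t,\quad U_1=\sin\phi_1\cos\kappa_1x,\quad U_2=\sin\phi_2\cos\kappa_2y,\\
\Xi=\tfrac b2\cosh(\tau_1+\tau_2)+\tfrac1{2b}\cosh(\tau_1-\tau_2)+U_1\cosh\tau_2+U_2\cosh\tau_1-U_1U_2 .
\end{gather*}
Summation gives $\Phi_0=4b^{-1}e^{\tau_1+\tau_2}\Xi$. For any phase $\vth$ we obtain the solution
\begin{equation}\label{Q}
Q=\eta e^{i\vth}\frac{\Phi_1}{\Phi_0}
=\eta e^{i(\vth-2\phi_-)}\,\frac{\Xi(\tau_1-2i\phi_1,\tau_2+2i\phi_2,-U_1,-U_2)}{\Xi(\tau_1,\tau_2,U_1,U_2)} .
\end{equation}
For some periods this family contains solutions which blow up \cite{CGS24}. Assumption (A1) excludes them.

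\begin{lemma}\label{reg}
$Q$ is real analytic in $(x,y)$ and in $(\tanh\frac{\tau_1}2,\tanh\frac{\tau_2}2)\in[-1,1]^2$.
\end{lemma}

Proof: $\Xi$ increases with $U_1$ and $U_2$. With $\tau_\pm=(\tau_1\pm\tau_2)/2$, its value at $U_l=-\sin\phi_l$ is
\begin{multline*}
\Big(b^{1/2}\cos\tfrac{\phi_-}2\cosh\tau_+-b^{-1/2}\sin\tfrac{\phi_+}2\cosh\tau_-\Big)^2\\
+\Big(b^{1/2}\sin\tfrac{\phi_-}2\sinh\tau_++b^{-1/2}\cos\tfrac{\phi_+}2\sinh\tau_-\Big)^2 .
\end{multline*}
If the second square vanishes, then $|\tau_-|\le|\tau_+|$, and the first is positive by (A1). The function $\Xi/(\cosh\tau_1\cosh\tau_2)$ is analytic on the closed square. It is positive on the boundary too, since $\frac12(be^{\tau}+b^{-1}e^{-\tau})\ge1>|U_l|$. Q.E.D.

Thus $Q$ tends exponentially to $\eta e^{i\vth}$ as $t\to-\infty$, and to $\eta e^{i(\vth-\Theta)}$ as $t\to+\infty$. Write $Q=e^{i(\vth-\Theta/2)}Q^\circ$. Then
\begin{equation}\label{rev}
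Q^\circ(-\tau_1,-\tau_2)=\overline{Q^\circ(\tau_1,\tau_2)} .
\end{equation}

\subsection{The Linearized Equation}

Let $A(t)=DF_\eta(Q(t))$. The equation $v_t=A(t)v$ is well-posed in both directions of time, and it preserves $[\cdot,\cdot]$. It has the decaying solutions $Q_l=\partial_{\tau_l}Q$, so $[Q_1,Q_2]=0$. Put $n_l=\cosh\tau_l\,Q_l$. Then
\begin{equation}\label{nl}
\partial_tn_l=An_l+\mu_l\tanh\tau_l\,n_l .
\end{equation}
By (\ref{Q}), the limits of $n_1$ and $n_2$ at $t=\pm\infty$ are nonzero multiples of $\cos\kappa_1x$ and $\cos\kappa_2y$. By (\ref{nl}), they span $e^{i\vth}X^u$ at $-\infty$ and $e^{i(\vth-\Theta)}X^s$ at $+\infty$. In particular, $n_1$ and $n_2$ are independent for all $t\in[-\infty,\infty]$.

\begin{lemma}[Scattering Lemma]\label{scat}
There are operators $W(t):X^0\to H^2$, norm continuous in $t$ and in the parameters, with the following properties.
\begin{enumerate}
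\item $W(t)e^{tL_\eta}w$ solves $v_t=Av$ for every $w\in X^0$.
\item For every real $s$, the maps $W:H^s\to H^s$ and $\Delta W-W\Delta:H^{s+1}\to H^s$ are bounded uniformly in $t$.
\item $W(t)-W_\pm=O(e^{-\mu|t|})$ on each $H^s$ as $t\to\pm\infty$. Here $W_-=e^{i\vth}$ and $W_+=e^{i(\vth-\Theta)}\mathcal S$, where $\mathcal S$ is a shear on $\Pi$ and multiplies each $\zeta_\xi$ by a number of modulus one.
\end{enumerate}
\end{lemma}

Proof: On $\Pi$, set $W1=\partial_\eta Q$ and $Wi=iQ/\eta$. Variation of the phase and of the amplitude gives the solutions $iQ$ and $\partial_\eta Q-4i\eta tQ$. This proves the claims on $\Pi$.

For $|\xi|>2\eta$, write $|\xi|=2\eta\cosh\varsigma$. Then $\varsigma\ge\varsigma_0>0$. Add a fifth exponential with $\psi_5=\arg\xi$ and $\varphi_5=\pm i\varsigma$, so that $e_5=\gamma_5e^{i\xi\cdot(x,y)\pm i\Omega_\xi t}$. We may take $\vth=0$. Differentiation in $\gamma_5$ at $0$ gives the solution
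\begin{equation}\label{lin}
\frac{e^{i\xi\cdot(x,y)\pm i\Omega_\xi t}}{\Phi_0^2}\Big(m_5\widetilde\Phi_1\Phi_0-\Phi_1\widetilde\Phi_0,\ \ m_5^{-1}\widetilde\Phi_{-1}\Phi_0-\Phi_{-1}\widetilde\Phi_0\Big)
\end{equation}
of the complexified linearized equation. Here $m_5=-e^{\pm2\varsigma}$, and $\widetilde\Phi_n$ is $\Phi_n$ with each $e_l$ replaced by $K_{l5}e_l$.

Remove the factor $e^{\pm i\Omega_\xi t}$ from (\ref{lin}). As $t\to-\infty$, what remains tends to the eigenvector $(m_5-1,m_5^{-1}-1)e^{i\xi\cdot(x,y)}$ of $L_\eta$. Let $W(t)$ send this eigenvector to that remaining expression. Reflections in $x$ or $y$, and complex conjugation, permute the solutions (\ref{lin}) in the same way as the eigenvectors. Hence $W$ acts on the real space of even functions.

The denominator of $K_{l5}$ has imaginary part of modulus $|\sin\varphi_l|\sinh\varsigma$, and the numerator is $O(\cosh\varsigma)$. So $K_{l5}$ is bounded uniformly in $\xi$. After division by $e^{2\varsigma}$, the two eigenvectors belonging to $\xi$ are bounded and uniformly independent. Therefore $W$ is a finite sum of terms, each a bounded Fourier multiplier followed by multiplication by a function $\Phi_0^{-2}\prod_Ie_l\prod_{I'}e_l$. The symbols are continuous in the parameters, uniformly in $\xi$. By the proof of Lemma \ref{reg}, the functions are bounded and converge exponentially to constants, together with all their derivatives. This proves (1), (2) and the convergence in (3).

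As $t\to+\infty$, the eigenvector acquires the phase shift of $Q$ and the factor $\prod_{l\le4}K_{l5}$. Now
\[
K_{15}K_{25}=\frac{\cos^2(\phi_1\mp i\varsigma)-\cos^2\psi_5}{\cos^2(\phi_1\pm i\varsigma)-\cos^2\psi_5}
\]
is a quotient of complex conjugates. The same is true of $K_{35}K_{45}$. Q.E.D.

By conservation of the symplectic form and the limit $t\to-\infty$, we have $[Ww,Ww']=[w,w']$ and $[n_l,Ww]=0$. Define $W^\dagger:H^2\to X^0$ by $[W^\dagger v,w]=[v,Ww]$. We use the coordinates
\begin{equation}\label{coord}
w=W^\dagger v,\qquad a_l=[n_l,v],\qquad d=(d_1,d_2),
\end{equation}
where $d_1n_1+d_2n_2$ is the real $L^2$ projection of $v$ onto the span of $n_1,n_2$.

The projection $1-WW^\dagger$ is continuous in $t$ and tends to $P$ at both ends. So $\ker W^\dagger$ is a symplectic space of dimension four, in which $n_1,n_2$ span a Lagrangian plane. It follows that $v\mapsto(w,a,d)$ is an isomorphism, with uniform bounds for $t\in[-\infty,\infty]$. In these coordinates, $v_t=Av+g$ becomes triangular:
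\begin{equation}\label{tri}
\begin{aligned}
w_t&=L_\eta w+W^\dagger g,\\
\dot a_l&=\mu_l\tanh\tau_l\,a_l+a_l(g),\\
\dot d_l&=-\mu_l\tanh\tau_l\,d_l+O(|a|+e^{-\mu|t|}\|w\|)+d_l(g).
\end{aligned}
\end{equation}
The first two lines follow by pairing $v$ with the known solutions. In the third line, the coefficient of $d$ comes from (\ref{nl}), and the $O$ term is linear in $(a,w)$. The coefficient of $w$ decays because $X^0$ and $X^h$ decouple at $t=\pm\infty$.

\section{The Melnikov Measurement}

\subsection{Melnikov Integrals}

The functions $Q_1$ and $Q_2$ serve as Melnikov vectors. For $\eta=\om$, put
\[
M_l=\int_{-\infty}^\infty[Q_l,G(Q)]\,dt,\qquad M_0=\mu_1M_1+\mu_2M_2 .
\]
Define
\begin{gather*}
V(\theta)=2\om(\be\sin\theta-\al\om\theta),\\
c=V(\vth-\Theta)-V(\vth)=2\al\om^2\Theta-4\om\be\sin\tfrac\Theta2\cos(\vth-\tfrac\Theta2).
\end{gather*}
For bounded $c$ and large $\be$, the last relation has a unique solution
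\begin{equation}\label{vth}
\vth=\vth(c)=\tfrac12(\Theta-\pi)+O(1/\be).
\end{equation}
From now on, $\vth$ is determined by $c$ in this way.

\begin{lemma}\label{mel}
Let $0<\delta<c_0/2$. There are $\rho_\delta\in(0,\delta)$ and a sign $\iota$ such that, for all large $\be$, the following holds on the sides of the rectangle $\mathcal R=\{|c-c_0|\le\delta,\ |\rho|\le\rho_\delta\}$:
\[
\pm M_0<0\ \text{ for }c=c_0\pm\delta,\qquad \pm\iota M_1<0\ \text{ for }\rho=\pm\rho_\delta .
\]
\end{lemma}

Proof: We first compute $\int[Q,Q_t]\,dt$. The one-form $[Q,dQ]$ on the $(\tau_1,\tau_2)$ plane is closed, because $[Q_1,Q_2]=0$. By Lemma \ref{reg}, we may integrate it along the edges $\tau_2=-\infty$ and $\tau_1=+\infty$.

On the first edge, up to a constant phase and a shift $\tau$ of $\tau_1$,
\[
Q=\om\Big(-1+\frac{2\cos\phi_1\cosh(\tau-i\phi_1)}{\cosh\tau+U_1}\Big).
\]
We have $\lag(\cosh\tau+U_1)^{-2}\rag=\cosh\tau\,(\sinh^2\tau+\cos^2\phi_1)^{-3/2}$, whose integral is $2/\cos^2\phi_1$. So this edge contributes
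\[
\om^2\Big(2\sin2\phi_1-4\sin\phi_1\cos^3\phi_1\cdot\frac2{\cos^2\phi_1}\Big)=-2\om^2\sin2\phi_1 .
\]
On the second edge $\phi_1$ is replaced by $-\phi_2$. Hence $\int[Q,Q_t]\,dt=\mathcal A-\om^2\Theta$. Since $M_0=\int[Q_t,G(Q)]\,dt$ and $[Q_t,\be]=-\be\,\partial_t\im\lag Q\rag$, we get
\[
2M_0=2\al\mathcal A+2\mathcal D(\rho)-c .
\]
This gives the first claim once $\rho_\delta$ is small.

By (\ref{vth}), as $\be\to\infty$,
\[
M_1=\be\mathcal M(\rho)+O(1),\qquad \mathcal M(\rho)=\int_{-\infty}^\infty\partial_{\tau_1}\re\lag Q^\circ\rag\,dt .
\]
The function $\mathcal M$ is analytic on $\mathbb R$ by Lemma \ref{reg}, and odd by (\ref{rev}). Use $\tau_1$ as the variable of integration and let $\rho\to+\infty$. The path tends to the edge $\tau_2=-\infty$, and dominated convergence gives
\[
\mu_1|\mathcal M(\rho)|\to\om|\cos2\phi_+-\cos2\phi_-|=2\om\sin2\phi_1\sin2\phi_2\ne0 .
\]
So the zero of $\mathcal M$ at $\rho=0$ is isolated, and $\mathcal M$ changes sign there. Q.E.D.

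\subsection{Pulses}

Let $T=(\ln\e)^2$, so that $e^{-\mu T}$ is smaller than every power of $\e$. Let $\eta^2=\om^2+J$, where $J=\sqrt\e\,j$ and $j$ is bounded. For a fixed $R\geq1$, let
\[
\mathcal K=\{(w^-,a^-,a^+)\in X^0\times\mathbb R^2\times\mathbb R^2:\ |\lag w^-\rag|\le1,\ |P^cw^-|\le R,\ |a^\pm|\le\e^{1/3}\}.
\]

\begin{lemma}[Pulse Lemma]\label{pulse}
For small $\e$, $(c,\rho)\in\mathcal R$ and $(w^-,a^-,a^+)\in\mathcal K$, there is a function
\[
q=e^{-2iJ(t+T)}(Q+\e v),\qquad\|v\|=\tO(1),
\]
which solves (\ref{eq}) on $[-T,0]$ and on $[0,T]$. It depends continuously on these data, on $j$ and on $\be$, and it has the following properties.
\begin{enumerate}
\item The coordinates (\ref{coord}) of $v$ satisfy $w(-T)=w^-$ and $a(\pm T)=a^\pm$.
\item The numbers $\lambda_l=[Q_l(0),v(0^-)-v(0^+)]$ equal $M_l+o(1)$. If both vanish, then $q$ is a solution on $[-T,T]$.
\item Write $\lag q(T)\rag=re^{i\theta}$. Then $r=\eta+\tO(\e)$ and $\theta=\vth-\Theta+o(1)$. There is $C_0$, independent of $R$, such that
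\[
\|Pq(\pm T)\|\le C_0\e^{4/3},\qquad |P^ce^{-i\theta}q(T)|\le\e(R+C_0).
\]
\end{enumerate}
\end{lemma}

Proof: Since $F(q)=F_\eta(q)-2iJq$, the equation for $v$ is
\begin{gather*}
v_t=Av+\e\Delta v+G(Q)+g(v),\\
g(v)=\be(e^{2iJ(t+T)}-1)-\e\al v+\e^{-1}[F_\eta(Q+\e v)-F_\eta(Q)-\e Av].
\end{gather*}
On the ball $\sup_t\|v\|\le T^3$, both $g$ and its Lipschitz constant are $\tO(\sqrt\e)$. Use (\ref{tri}), and write its first line as
\[
w_t=(L_\eta+\e\Delta)w+W^\dagger G(Q)+\e(W^\dagger\Delta-\Delta W^\dagger)v+W^\dagger g(v).
\]
On $X^0$, the semigroup $e^{t(L_\eta+\e\Delta)}$ has norm $O(1+t)$ in $H^2$, and norm $O(1+t+(\e t)^{-1/2})$ from $H^1$ to $H^2$. By Lemma \ref{scat}(2) and duality, the commutator maps $H^2$ to $H^1$. So the last two terms contribute $\tO(\sqrt\e)$ to $w$, with Lipschitz constant $\tO(\sqrt\e)$. Also $a(\e\Delta v)$ and $d(\e\Delta v)$ are $O(\e\|v\|)$.

Solve for $w$ forward from $-T$. Solve for $a$ from $\pm T$ toward $0$. Then solve for $d$ from $d(0)=0$ toward $\pm T$. In these directions the scalar propagators in (\ref{tri}) decay exponentially. The data and $G(Q)$ contribute $O(T^2)$. We therefore have a contraction of the ball, and its fixed point satisfies (1).

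Only $a$ can jump at $t=0$. Integration of
\[
\frac d{dt}[Q_l,v]=[Q_l,G(Q)+\e\Delta v+g(v)]
\]
over the two intervals gives (2).

The limits of $G(Q)$ at $t=\pm\infty$ lie in $\Pi$. Hence $a(G(Q))$, $d(G(Q))$ and $P^cW^\dagger G(Q)$ are $O(e^{-\mu|t|})$. It follows that
\[
|a(t)|\le C\e^{1/3}+Ce^{-\mu|t|}+\tO(\sqrt\e),\qquad |d(\pm T)|\le C\e^{1/3}+\tO(\sqrt\e),
\]
with $C$ independent of $R$. This bounds $Pq(\pm T)$. On $X^c$ the semigroup does not increase $|\cdot|_{2,\eta}$, so $|P^cw(T)|\le R+C+o(1)$. Finally, $P^cv(T)=W_+P^cw(T)+o(1)$, and $\mathcal S$ is an isometry of $|\cdot|_{2,\eta}$. This proves (3). Q.E.D.

We call $q$ a \emph{pulse}. Its translates by $\mathcal G$ are also called pulses, and they carry the translated coordinates.

\subsection{Matching}

Orbits will be fixed points of a map which revises the data of each pulse. A hat denotes a revised value. The next lemma gives the three rules of revision.

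\begin{lemma}[Matching Lemma]\label{match}
Let $q$ be a pulse, let $\be$ be large, and let $\e$ be small.
\begin{enumerate}
\item Let $(\hat c,\hat\rho)$ be the point of $\mathcal R$ nearest to $(c+\mu_1\lambda_1+\mu_2\lambda_2,\ \rho+\iota\lambda_1)$. If $(\hat c,\hat\rho)=(c,\rho)$, then $\lambda_1=\lambda_2=0$.
\item Let $p^-=e^{i\vth}(\hat\eta+\e w+z)$, where $\hat\eta=\om+O(\sqrt\e)$, $w\in X^0$ is bounded, and $z\in X^h$ satisfies
\[
P^uz=P^ue^{-i\vth}q(-T),\qquad P^sz=o(\e^{4/3}).
\]
Let $(\hat w^-,\hat a^-)$ be the $(w,a)$ coordinates of $(p^--Q(-T))/\e$ at $t=-T$, computed with the amplitude $\hat\eta$. Then $\hat w^-=w+o(1)$ and $\hat a^-=o(\e^{1/3})$. If $(\hat\eta,\hat w^-,\hat a^-)=(\eta,w^-,a^-)$, then $p^-=q(-T)$.
\item Let $\theta=\arg\lag q(T)\rag$. Let $p^+\in q(T)+e^{i\theta}X^u$ satisfy $P^ue^{-i\theta}p^+=o(\e^{4/3})$. Let $\hat a^+$ be the $a$ coordinate of $(e^{4iJT}p^+-Q(T))/\e$ at $t=T$. Then $\hat a^+=o(\e^{1/3})$. If $\hat a^+=a^+$, then $p^+=q(T)$.
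\end{enumerate}
\end{lemma}

Proof: (1) By Lemmas \ref{mel} and \ref{pulse}(2), the displacement points strictly inward on each side of $\mathcal R$. So a fixed point lies in the interior, and there the displacement vanishes.

(2) At $t=-T$, $W^\dagger$ and $n_l$ differ from their limits by less than any power of $\e$. This gives $\hat w^-$. The limits of $e^{-i\vth}n_l$ lie within $o(1)$ of the Lagrangian plane $X^u$. Hence
\[
\e|\hat a^-|\le o(1)\|P^uz\|+C\|P^sz\|+o(\e^2)=o(\e^{4/3}).
\]
If the data agree, then $p^--q(-T)$ has zero $w$ and $a$ coordinates, so it lies in the span of the $n_l(-T)$. It is also annihilated by $P^ue^{-i\vth}$, which is injective on that span.

(3) The estimate is the same, with $X^s$ in place of $X^u$ and with $JT=o(1)$. The last claim holds because the symplectic pairing of $X^s$ with $X^u$ is nondegenerate. Q.E.D.

\section{Dynamics Near the Invariant Plane}

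\subsection{The Re-Setup of Equations}

Between pulses, write
\[
q=q^0+e^{i\theta}z,\qquad q^0=e^{i\theta}(r+h),\qquad r^2=\om^2+\sqrt\e\,j,\qquad f=z+h,
\]
where $z\in X^h$ and $h\in X^c$. We first regard $z$ as a given continuous function of $t$, and solve
\begin{equation}\label{cen}
q^0_t=(1-P)(F+\e G)(q^0+e^{i\theta}z).
\end{equation}
We work in a region
\begin{equation}\label{reg2}
\|z\|\le C_1\e^{4/3},\qquad|h|\le C_2\e,\qquad|j|\le C_3,
\end{equation}
where the constants are arbitrary but fixed. From
\[
e^{-i\theta}F(q)=-i\Upsilon f-2i\big(r^2-\om^2+rB(f+\bar f)+B|f|^2\big)(r+f)
\]
we find that (\ref{cen}) reads
\begin{align}
\dot r&=\e(\be\cos\theta-\al r)+O(\|f\|^2),\label{req}\\
\dot\theta&=-2\sqrt\e\,j-\e\be r^{-1}\sin\theta+O(\|f\|^2),\label{theq}\\
h_t&=L_rh+\e(\Delta-\al)h+i\e\be r^{-1}\sin\theta\,h+\mathcal N_2(h)+O(\e^{4/3}\|f\|).\label{heq}
\end{align}
Here $\mathcal N_2(h)=-2i\om P^c\big(B|h|^2+hB(h+\bar h)\big)$, and the last remainder is measured in $H^2$. The function $q$ solves (\ref{eq}) if, in addition,
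\begin{equation}\label{zeq}
\dot z=Lz+Z,\qquad Z:=e^{-i\theta}P(F+\e G)(q)-i\dot\theta z-Lz .
\end{equation}
The same expansion gives
\begin{equation}\label{Z}
\|Z\|\le C(\sqrt\e\,\|z\|+\|f\|^2)=O(\e^{11/6}).
\end{equation}

\subsection{A Substitute for the Normal Form Transform}

In the region (\ref{reg2}), $\mathcal N_2(h)$ is as large as the damping $\e\al h$. It is the term that the normal form of \cite[\S6.8]{Li09} was meant to remove.

\begin{lemma}[Decay Lemma]\label{rad}
Fix parameters which satisfy (A1) and (A2), and fix the constants in (\ref{reg2}). For all parameters in a neighborhood and all small $\e$, every solution of (\ref{cen}) which obeys (\ref{reg2}) on $[t_0,t]$ satisfies
\[
|h(t)|\le(1+o(1))\,e^{-\al\e(t-t_0)/2}|h(t_0)|+C\e^{1/6}\sup_{[t_0,t]}\|z\|,
\]
uniformly in the length of the interval.
\end{lemma}

Proof: Use the variables (\ref{zeta}) with $\eta=r(t)$. The time dependence of $\nu=\nu_\xi$ adds $\frac{\dot\nu}{2\nu}\bar\zeta_\xi$ to $\dot\zeta_\xi$. Multiplication of $h$ by $i$ sends $\zeta_\xi$ to $\frac i2(\nu^{-1}+\nu)\zeta_\xi+\frac i2(\nu^{-1}-\nu)\bar\zeta_\xi$. So, up to terms absorbed in the remainder, the linear part of (\ref{heq}) is
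\[
\big(i\widetilde\Omega_\xi-\e(\al+|\xi|^2)\big)\zeta_\xi+\e\,p_\xi(r,\theta)\bar\zeta_\xi .
\]
Here $\widetilde\Omega_\xi=\Omega_\xi+O(\sqrt\e)$ is real, and the $p_\xi$ are smooth and uniformly bounded. For $\mathcal E=|h|_{2,r}^2$ this yields
\[
\dot{\mathcal E}=-2\e\al\mathcal E-2\e|h|_{3,r}^2+\mathcal T(h)+O(\e^{4/3}\|f\|^2).
\]
The term $\mathcal T$ is the sum of $2\e\re\sum|\xi|^4p_\xi\bar\zeta_\xi^2$ and the cubic form produced by $\mathcal N_2$. The cubic form is bounded on $H^2$.

Let $h_N$ be the part of $h$ with $|\xi|\le N$. Since $|h|\le C_2\e$,
\[
|\mathcal T(h)-\mathcal T(h_N)|\le C\e N^{-1}|h|_{2,r}|h|_{3,r}\le\e|h|_{3,r}^2+C^2N^{-2}\e\,\mathcal E .
\]
Fix $N$, independent of $\e$, so that $C^2N^{-2}\le\al/2$.

Now $\mathcal T(h_N)$ is a finite sum of monomials $\mathfrak m$ in the $\zeta_\xi$ and $\bar\zeta_\xi$, each of size $O(\e\mathcal E)$. Their coefficients are smooth in $(r,\theta)$. We have $\dot r,\dot\theta=O(\sqrt\e)$, and $\dot\zeta_\xi=i\Omega_\xi\zeta_\xi+O(\sqrt\e\|f\|)$ for $|\xi|\le N$. Hence
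\[
\dot{\mathfrak m}=i\varpi_{\mathfrak m}\mathfrak m+O(\e^{3/2}\|f\|^2).
\]
Here $\varpi_{\mathfrak m}$ is either $\pm2\Omega_\xi$, or $\pm\Omega_\xi\pm\Omega_{\xi'}\pm\Omega_{\xi''}$ for three vectors with sum zero. By (A2), these finitely many numbers stay away from zero in a neighborhood of the given parameters. The real quantity
\[
\widetilde{\mathcal E}=\mathcal E-\sum\frac{\mathfrak m}{i\varpi_{\mathfrak m}}=(1+O(\e))\,\mathcal E
\]
then satisfies $\frac d{dt}\widetilde{\mathcal E}\le-\al\e\widetilde{\mathcal E}+C\e^{4/3}\|z\|^2$. Integration completes the proof. Q.E.D.

By continuation, a solution of (\ref{cen}) with $|h(0)|=O(\e)$ and $\|z\|\le C_1\e^{4/3}$ exists and obeys (\ref{reg2}) for as long as $j$ stays bounded.

\subsection{The Slow Pendulum}

Let $\mathcal H=j^2+V(\theta)$ and $E_*=V(\theta_*)$. As in \cite[\S6.3]{Li09}, the \emph{fish} is the region
\[
\mathcal H<E_*,\qquad\theta_*-2\pi<\theta<\theta_* .
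\]
Let $S(E)$ be the area of the part of the fish where $\mathcal H<E$. Let $\Psi^s$ be the flow of
\[
dE/ds=-2\al S(E).
\]

In the variables $\tilde\jmath=j/\sqrt{2\om\be}$ and $\theta$, the function $\mathcal H/(2\om\be)$ tends to $\tilde\jmath^2+\sin\theta$ as $\be\to\infty$. The fish tends to the interior of the separatrix over $-3\pi/2<\theta<\pi/2$. Therefore, uniformly in $e$,
\begin{equation}\label{area}
S(2\om\be e)=\sqrt{2\om\be}\,\big(S_\infty(e)+o_\be(1)\big),
\end{equation}
where $S_\infty$ is continuous and strictly increasing on $[-1,1]$, and
\[
S_\infty(1)=2\int_0^{2\pi}\sqrt{1-\sin\theta}\,d\theta=8\sqrt2 .
\]
By (\ref{vth}), the angles $\vth$ and $\vth-\Theta$ tend to $-\pi/2\pm\Theta/2$. Both limits lie strictly between $-3\pi/2$ and $\pi/2$. Put $\Gamma_\vth=\{\theta=\vth,\ j<0\}$.

\begin{lemma}\label{turn}
Fix $V(\vth)<E_-<E_+<E_*$, and let $k\ge1$ satisfy $\Psi^{k\sqrt\e}(E)\ge E_-$. Consider either of the following orbits:
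\begin{enumerate}
\item a solution of (\ref{cen}) with $|h(0)|=O(\e)$ and $\|z\|\le C_1\e^{4/3}$, which starts in the fish, away from $\Gamma_\vth$, with $\mathcal H=E\le E_+$;
\item the branch of the unstable curve of $Q_\e$ in $\Pi$ which leaves toward smaller $\theta$, with $E=E_*$.
\end{enumerate}
Then the orbit crosses $\Gamma_\vth$ transversally at least $k$ times, and at the $k$-th crossing
\[
\mathcal H=\Psi^{k\sqrt\e}(E)+o(1).
\]
In case (1), the time of this crossing is comparable to $k/\sqrt\e$, with constants independent of $C_1$ and $C_2$.
\end{lemma}

Proof: Let a prime denote $d/d(\sqrt\e\,t)$, and put $p=j+\sqrt\e\,\be\sin\theta/(2r)$. On $\Pi$, (\ref{req}) and (\ref{theq}) give $\theta'=-2p$ and
\[
j'=V'(\theta)+\sqrt\e\,j(\be\om^{-1}\cos\theta-2\al)+O(\e),
\]
where $V'=dV/d\theta$. Hence $p'=V'(\theta)-2\al\sqrt\e\,p+O(\e)$, with a smooth remainder. Absorb the value of this remainder at $p=0$ into the potential. We obtain exactly
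\[
\theta'=-2p,\qquad p'=V_\e'(\theta)-2\al\sqrt\e\,(1+O(\sqrt\e))\,p,
\]
where $V_\e=V+O(\e)$ in $C^2$. The energy $p^2+V_\e(\theta)=\mathcal H+o(1)$ has derivative
\[
-2\al\sqrt\e\,(1+O(\sqrt\e))\,|p|\,|\theta'| .
\]
So the orbit is trapped in the potential well, and it keeps turning while its energy exceeds $V_\e(\vth)$. One turn lowers the energy $E$ by $2\al\sqrt\e\,(S(E)+o(1))$. This holds uniformly up to the separatrix, because $S$ is continuous there. Each turn therefore lowers $\int dE/(2\al S)$ by $\sqrt\e\,(1+o(1))$, and we sum over the turns.

In case (1), the equations for $p'$ and $\theta'$ have extra terms $O(\e)$. A turn takes a slow time bounded above and below, since $E\le E_+$. The extra terms thus change the energy by $O(\e)$ per turn, which does not affect the result. Q.E.D.

\subsection{Unstable Fibers}

We need the following quantitative form of the unstable fiber theorem of \cite{Li05}.

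\begin{lemma}\label{fib}
Let $p_0(t)=r(t)e^{i\theta(t)}$, $t\le0$, be an orbit in $\Pi$ with bounded $j$. For each $z^u\in X^u$ of size $O(\e^{4/3})$, there is a solution $p_0+e^{i\theta}v$ of (\ref{eq}) such that
\[
P^uv(0)=z^u,\qquad \|v(0)-z^u\|=O(\e^{11/6}),\qquad \|v(t)\|\le Ce^{\mu t/2}\|z^u\| .
\]
It depends continuously on $z^u$, $p_0$ and $\be$.
\end{lemma}

Proof: The equation is $v_t=(L+\e\Delta)v+g$, where $g=O(\sqrt\e\,\|v\|+\|v\|^2)$ has a correspondingly small Lipschitz constant. The semigroup $U(t)=e^{t(L+\e\Delta)}$ grows at most linearly on $X^0\oplus X^s$. Therefore
\[
v(t)=U(t)z^u+\int_0^tU(t-t')P^ug\,dt'+\int_{-\infty}^tU(t-t')(1-P^u)g\,dt'
\]
is a contraction on a ball of radius $O(\e^{4/3})$ in the norm $\sup_{t\le0}e^{-\mu t/2}\|v(t)\|$. Its Lipschitz constant is $O(\sqrt\e)$. Q.E.D.

\section{Homoclinic Orbits}

We prove Theorem \ref{homthm}. Here and in the next section we use the Schauder--Tychonoff theorem: a continuous map of a nonempty closed convex subset of a Fr\'echet space into a compact part of that subset has a fixed point. Let
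\[
\mathcal Z=\{z\in C([0,\infty),X^h):\ \|z(t)\|\le C_1\e^{4/3}\},
\]
with the topology of locally uniform convergence. We take $C_1$ to be a large multiple of $C_0$.

Choose $\delta\le c_0\delta_0/4$ in Lemma \ref{mel}, and take $R=1$. Let $\mathcal I$ be the interval $|\be/\be^{(k)}-1|\le\delta_0$. The unknowns are
\[
\big(\be,\ (c,\rho),\ (w^-,a^-,a^+),\ z\big)\in\mathcal I\times\mathcal R\times\mathcal K\times\mathcal Z .
\]

\subsection{The Take-Off}

Let $p_0(t)$, $t\le0$, be the unstable branch in Lemma \ref{turn}(2), ending at its $k$-th crossing of $\Gamma_\vth$. Its end point $\eta e^{i\vth}$ is continuous in $(\be,c)$. By (\ref{area}) and the definition of $\be^{(k)}$, the energy of that point is
\[
E_*-32\al k\sqrt{\e\om\be}\,(1+o_\be(1))+o(1)=E_*-c_0\sqrt{\be/\be^{(k)}}+o_\be(1)+o(1).
\]
Let $q$ be the pulse with this amplitude $\eta$ and the given data. Let $p^-$ be the point at $t=0$ of the solution in Lemma \ref{fib} with $z^u=P^ue^{-i\vth}q(-T)$. Lemma \ref{match}(1) and (2), with $\hat\eta=\eta$, define $\hat c$, $\hat\rho$, $\hat w^-=o(1)$ and $\hat a^-$.

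By Lemma \ref{pulse}(3), the pulse changes $j$ by $o(1)$ and $\mathcal H$ by $c+o(1)$. So at $q(T)$,
\begin{equation}\label{land}
\mathcal H-E_*=c-c_0\sqrt{\be/\be^{(k)}}+o_\be(1)+o(1).
\end{equation}
For large $\be_0$ and small $\e$, this exceeds $c_0\delta_0/8$ at the left end of $\mathcal I$, and it is below $-c_0\delta_0/8$ at the right end.

\subsection{The Second Measurement}

Solve (\ref{cen}) with the given $z$ and with $q^0(0)=(1-P)q(T)$. In the time $\sqrt{2\om\be\e}\,t$, the slow variables obey
\[
\tilde\jmath\,'=\cos\theta+o_\be(1)+o(1),\qquad\theta'=-2\tilde\jmath+o(1).
\]
The limiting system has a saddle at $(0,\pi/2)$. Fix a small square $\mathcal B$ around it, in eigencoordinates. The vector field points strictly outward on two opposite sides of $\mathcal B$ and strictly inward on the other two. This persists for large $\be_0$ and small $\e$.

By (\ref{land}), the initial point is close to the stable separatrix with $\tilde\jmath<0$. So at a fixed rescaled time, the solution is inside $\mathcal B$ for all values of the unknowns. Let $t_*\le\infty$ be the first later time at which it meets $\partial\mathcal B$. Define
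\[
\gamma=\pm\frac1{1+t_*},
\]
with $\gamma=0$ if $t_*=\infty$. The sign is $+$ for the exit side toward larger $\theta$, and $-$ for the opposite side. Exits are transversal, so $\gamma$ is a continuous function of the unknowns.

For $\e=0$, an orbit of the pendulum with $\mathcal H>E_*$ leaves $\mathcal B$ through the $+$ side, and one with $\mathcal H<E_*$ leaves through the $-$ side. The slow time needed is bounded when $|\mathcal H-E_*|\ge c_0\delta_0/8$ and $\be\le2\be_1$. Hence, for small $\e$, $\gamma>0$ at the left end of $\mathcal I$ and $\gamma<0$ at the right end. Let $\hat\be$ be the point of $\mathcal I$ nearest to $\be+\gamma$.

Compute $Z$ from (\ref{zeq}) for $t<t_*$, and set $Z=0$ afterwards. Let $\hat z$ be the bounded solution on $[0,\infty)$ of
\[
\hat z_t=L\hat z+Z,\qquad P^s\hat z(0)=P^se^{-i\theta(0)}q(T).
\]
By (\ref{Z}) and Lemma \ref{pulse}(3), $\hat z\in\mathcal Z$ and $P^u\hat z(0)=O(\e^{11/6})$. Lemma \ref{match}(3), applied to $p^+=q^0(0)+e^{i\theta(0)}\hat z(0)$, defines $\hat a^+$.

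\subsection{Completion of the Proof}

We have defined a continuous map of $\mathcal I\times\mathcal R\times\mathcal K\times\mathcal Z$ into itself. For fixed $\e$, the values $\hat w^-$ are bounded in $H^3$ by parabolic smoothing, and the functions $\hat z$ are uniformly Lipschitz. So the image is relatively compact, and there is a fixed point.

At the fixed point $\gamma=0$, so $t_*=\infty$. By Lemma \ref{match} and (\ref{zeq}), the three pieces form one solution of (\ref{eq}) on $\mathbb R$. It tends to $Q_\e$ as $t\to-\infty$.

As $t\to+\infty$, Lemma \ref{rad}, (\ref{zeq}) and (\ref{Z}) give
\[
\limsup|h|\le C\e^{1/6}\limsup\|z\|,\qquad \limsup\|z\|\le C\sqrt\e\,\limsup(\|z\|+|h|).
\]
Thus $h$ and $z$ tend to zero. The limit set of the solution is an invariant subset of $\Pi$ inside $\mathcal B$. The planar vector field is $C^1$ close to a linear saddle there, so this set is $\{Q_\e\}$.

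Finally, consider the leading coefficients of $\cos\kappa_1x$ and $\cos\kappa_2y$ in $Q$ as $t\to-\infty$. Both are nonzero, and $\mathcal G$ changes their signs independently. So the solution depends on both variables, and its four translates are distinct orbits. Q.E.D.

\section{Existence of Chaos}

We prove Theorem \ref{chaosthm}.

\subsection{The Poincar\'e Section}

Let $Q^*$ be the breather with $\eta=\om$, $\rho=0$ and $\vth=(\Theta-\pi)/2$. As just noted, the four orbits $\sigma Q^*$, $\sigma\in\mathcal G$, are distinct. They are injective curves off $\Pi$ which tend to $\Pi$ at both ends. Let $\Sigma=\bigcup_\sigma\sigma\Sigma_0$, where
\[
\Sigma_0=\big\{q:\ \|q-Q^*(0)\|<r_0,\ \ \re\lag\overline{Q^*_t(0)}\,(q-Q^*(0))\rag=0\big\}.
\]
For small $r_0$, the four discs are at a positive distance from each other and from $\Pi$. All their points depend on both $x$ and $y$, because the functions of one variable form closed invariant subspaces which do not contain $Q^*$. The orbit $\sigma Q^*$ meets $\overline\Sigma$ exactly once, transversally, at the center of $\sigma\Sigma_0$.

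For solutions of (\ref{eq}) with small $\e$, closeness in $H^2$ implies closeness of the time derivatives in $L^2$. Hence, for small $\delta$, large $\be$ and small $\e$, a pulse without jump near $\sigma Q^*$ meets $\Sigma$ exactly once. It does so transversally, in $\sigma\Sigma_0$.

\subsection{The Energy Balance}

Choose $-\cos\frac\Theta2<e_1<e_0<e_2<1$. Take $\delta$ so small that also
\[
c_0\frac{S_\infty(e_1)}{S_\infty(e_0)}<c_0-\delta<c_0+\delta<c_0\frac{S_\infty(e_2)}{S_\infty(e_0)} .
\]
Put
\[
\mathcal J=[2\om\be e_1,\,2\om\be e_2],\qquad s=\frac{c_0}{2\al\sqrt{2\om\be}\,S_\infty(e_0)},\qquad k=\lfloor s/\sqrt\e\rfloor .
\]
By (\ref{area}),
\[
\Psi^s(2\om\be e_l+c)-2\om\be e_l=c-c_0S_\infty(e_l)/S_\infty(e_0)+o_\be(1).
\]
The map $\Psi^s$ is increasing. So for large $\be$,
\begin{equation}\label{bal}
\Psi^s(\mathcal J+c)\subset\operatorname{int}\mathcal J\qquad\text{whenever }|c-c_0|\le\delta .
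\end{equation}
Moreover, $\mathcal J$ and $\mathcal J+c$ lie strictly between $V(\vth)$ and $E_*$. Fix such a $\be$.

By Lemma \ref{turn}, $k$ turns take a time at least $s_0/\e$, where $s_0>0$ does not depend on $R$. Choose $R$ so that
\begin{equation}\label{R}
e^{-\al s_0/2}(R+C_0)<R .
\end{equation}
All these inequalities, and those of Lemma \ref{mel}, are strict. They persist in a neighborhood $\mathcal U$ of the parameters. We shrink $\mathcal U$ so that Lemma \ref{rad} applies with $C_2=2(R+C_0)$. Only now do we choose $\e_0$.

\subsection{An Orbit for Each Sequence}

Fix $(\sigma_n)\in\mathcal G^{\mathbb Z}$. The unknowns are
\[
\big(E_n,\ (c_n,\rho_n),\ (w_n^-,a_n^-,a_n^+),\ z_n\big)_{n\in\mathbb Z}\in(\mathcal J\times\mathcal R\times\mathcal K\times\mathcal Z)^{\mathbb Z},
\]
with the product topology. Put $\vth_n=\vth(c_n)$ and $j_n=-\sqrt{E_n-V(\vth_n)}$. Let $q_n$ be the pulse with the $n$-th data, translated by $\sigma_n$.

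Solve (\ref{cen}) with $z=z_n$ and initial value $(1-P)q_n(T)$. Stop at the time $t_n$ of the $k$-th crossing of $\Gamma_{\vth_{n+1}}$. Call this solution $q^0_n=e^{i\theta}(r+h)$. It starts in the fish, away from $\Gamma_{\vth_{n+1}}$, with energy $E_n+c_n+o(1)$. So $t_n$ depends continuously on the unknowns. Lemma \ref{turn} and (\ref{bal}) give
\[
\hat E_{n+1}:=\mathcal H(t_n)\in\mathcal J .
\]
Lemma \ref{pulse}(3) and Lemma \ref{rad} give
\begin{equation}\label{hend}
|h(t_n)|/\e\le e^{-\al s_0/2}(R+C_0)+o(1).
\end{equation}

Let $\hat z_n$ solve $\hat z_t=L\hat z+Z$ on $[0,t_n]$, with
\[
P^s\hat z_n(0)=P^se^{-i\theta(0)}q_n(T),\qquad P^u\hat z_n(t_n)=P^ue^{-i\vth_{n+1}}q_{n+1}(-T).
\]
Extend it by a constant for $t>t_n$. By (\ref{Z}) and Lemma \ref{pulse}(3), $\hat z_n\in\mathcal Z$, and both $P^u\hat z_n(0)$ and $P^s\hat z_n(t_n)$ are $O(\e^{11/6})$. Put $p_n=q_n^0+e^{i\theta}\hat z_n$.

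Now apply Lemma \ref{match}. Rule (1) gives $(\hat c_n,\hat\rho_n)$. Rule (3), with $p^+=p_n(0)$, gives $\hat a_n^+$. Rule (2), for the pulse $q_{n+1}$ with $p^-=p_n(t_n)$ and $\hat\eta=r(t_n)$, gives $\hat w^-_{n+1}$ and $\hat a^-_{n+1}$. By (\ref{R}) and (\ref{hend}), the revised data lie in $\mathcal K$.

This is a continuous map of the product into itself. As before, the $\hat w_n^-$ are bounded in $H^3$ and the $\hat z_n$ are uniformly Lipschitz. So the image lies in a compact set, which can be taken independent of the sequence. Hence there is a fixed point. By Lemma \ref{match} and (\ref{zeq}), the pieces
\[
\dots,\ q_n,\ p_n,\ q_{n+1},\ p_{n+1},\ \dots
\]
then form a solution of (\ref{eq}) on $\mathbb R$. If $(\sigma_n)$ has period $m$, we restrict the map to the $m$-periodic unknowns and obtain a periodic solution.

\subsection{Shift Automorphism}

Let $\mathcal F$ be the set of all pairs consisting of a sequence and one of its fixed points. It is a closed subset of a compact set, and it is invariant under the shift of the index $n$. The solution belonging to a pair meets $\Sigma$ once in each pulse $q_n$, in the disc $\sigma_n\Sigma_0$. It does not meet $\Sigma$ between pulses, where it is within $O(\e)$ of $\Pi$.

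Let $\Lambda$ be the set of the crossing points with $n=0$. It is a continuous image of $\mathcal F$, so it is compact. The return map $\mathcal P$ is continuous by transversality, and it maps $\Lambda$ onto $\Lambda$. The return times are $t_n+O(T)$, which is of order $1/\e$.

The operator $-i\Upsilon+\e\Delta$ generates an analytic semigroup, and the nonlinearity is polynomial. So solutions are analytic in $t$ \cite[\S3.4]{Hen81}, and two solutions on $\mathbb R$ which agree at one time agree at all times. Thus $\mathcal P$ is injective on $\Lambda$, and it is a homeomorphism.

Define $\pi(q)_n=\sigma$ when $\mathcal P^nq\in\sigma\Sigma_0$. This map is continuous, and $\pi\circ\mathcal P=\chi\circ\pi$. By the construction it is onto, and periodic sequences come from periodic points of the same period. Topological entropy does not increase on passing to a factor, which gives the bound $\ln4$. Q.E.D.

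\section{Miscellaneous Remarks}

\begin{remark}\label{allal}
The exchange of $(\kappa_1,x)$ with $(\kappa_2,y)$ preserves (A1) and (A2). By (\ref{Q}), it replaces the breather with $\rho=0$ by its conjugate, up to a constant phase. So it reverses the sign of $\mathcal D(0)$. For at least one of the two orientations of each admissible rectangle, (\ref{c0}) is therefore automatic, and both theorems hold for every $\al>0$.
\end{remark}

\begin{remark}
The theorems also apply when there are many unstable modes. Let $\kappa_1^2/\kappa_2^2$ be irrational, and let $\om\ge4\max\kappa_l$. Choose integers $N_l$ with $N_l\kappa_l<2\om\le(N_l+1)\kappa_l$. The functions with periods $2\pi/(N_l\kappa_l)$ form an invariant subspace. In it $\cos\phi_l\ge7/8$, so $\phi_l<\pi/6$ and (A1) holds. By Lemma \ref{gen}, both theorems hold in this subspace for all but countably many such $\om$, once $\al$ and then $\be$ are large.
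\end{remark}

\begin{remark}
Our fixed point arguments give existence but not uniqueness. We have not shown that $\Lambda$ is hyperbolic, or that the homoclinic parameter values form smooth surfaces. We have also not determined the asymptotics of the full normal form of \cite[\S6.8]{Li09}, which Lemma \ref{rad} makes unnecessary here.
\end{remark}

\end{document}
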